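\documentclass[11pt,letterpaper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcounter{claim}[lemma]
\newenvironment{claim}{\par\smallskip\refstepcounter{claim}%
  \noindent\emph{Claim \theclaim.} }{\par\smallskip}
\newenvironment{pf}{\noindent\emph{Proof:} }%
  {\hfill{\scriptsize$\blacksquare$}\par\smallskip}

\newcommand{\bnd}{\partial}
\newcommand{\dmax}{\partial^k_\infty}
\newcommand{\davg}{\partial^k_{\mathrm{avg}}}
\newcommand{\pn}[1]{\|#1\|_p}
\newcommand{\mx}[1]{\|#1\|_\infty}
\newcommand{\res}[1]{_{|#1}}
\newcommand{\Rnn}{\mathbb R_+}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}

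\title{Instance-Optimal Bounds on the Min-Max Boundary\\
Decomposition Cost of Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To spread a computation over $k$ machines, one divides a graph with vertex
weights and edge costs $c$ into $k$ parts that have the average weight, up to
less than the weight of a heaviest vertex, and tries to keep the maximum boundary
cost of a part small. Steurer (2006) bounded the cost attainable for worst
possible weights by $O_p(\sigma_p(k^{-1/p}\pn c+\Delta_c))$. Here $\Delta_c$ is
the maximum weighted degree, and $\sigma_p$ measures how cheaply subgraphs can be
split in two.

We determine this cost up to an absolute constant factor for every graph, all edge
costs and every $k\ge2$, with no separator hypothesis. If $A$ is the
\emph{average} boundary cost attainable for worst possible weights, then the
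maximum boundary cost lies between $\max\{A,(1-\frac1k)\Delta_c\}$ and
$\Delta_c+O(A)$.

In terms of $\sigma_p$ we obtain
$\Delta_c+O(\min\{\frac p{p-1},\log k\}\,\sigma_pk^{-1/p}\pn c)$ for all
$1\le p\le\infty$, within the running time of Steurer's algorithm.

We also show that $d$-dimensional grid graphs with arbitrary edge costs have
$\sigma_{d/(d-1)}\le47$. This removes a logarithmic factor that Steurer suspected
to be unnecessary, together with the dependence on $d$.
\end{abstract}

\section{Introduction}

We study partitions of a vertex-weighted graph into $k$ parts of almost equal
weight. The boundary cost of a part is the cost of the edges that leave it, and
the goal is to make the largest boundary cost small.

In load balancing, vertices are jobs, weights are processing times, and the
boundary cost of a part is the communication load of one machine. The graph of
dependencies is often fixed while the processing times vary. It is therefore
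natural to ask what a given graph can guarantee for \emph{all} weights.

An obvious obstacle is that, for some weights, every balanced partition may have a
large average boundary cost. A second obstacle is a single vertex of large degree.
We prove that there are no others, up to a constant factor.

\subsubsection*{Previous Work and Contributions}

Earlier worst-case bounds start from a separator theorem, such as that of Lipton
and Tarjan~\cite{LT}. For $n$-vertex graphs of bounded degree whose $m$-vertex
subgraphs have separators of size $O(m^{1/p})$, Simon and Teng~\cite{ST} found
roughly balanced partitions with average boundary $O((n/k)^{1/p})$. Kiwi, Spielman
and Teng~\cite{KST} obtained the same bound for the maximum boundary, with losses
for tighter balance and for general weights. Steurer~\cite{Steurer} removed these
losses and allowed arbitrary edge costs. He also showed that disjoint unions of
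copies of suitable graphs attain his bound, even for the average boundary cost. We
know of no later improvement of that bound.

Other work has different aims. Bansal et al.~\cite{BFK} approximate the min-max
optimum of a given instance within $O(\sqrt{\log n\log k})$, but let parts exceed
the average size by a factor $2+\epsilon$. Results from fair division
\cite{BV,HHSY} make the boundaries of $k$ parts equal up to the order of the
maximum degree, without balancing weights or keeping the boundaries small.

\paragraph*{No separator hypothesis.}
Our main result, Theorem~\ref{main}, is tight on every graph. The bound of
\cite{Steurer} can be too large by a factor $\Omega(k)$ for all $p$ at once, even
for unit costs and maximum degree three (Example~\ref{ex:gap}). When a separator
theorem is available, Theorem~\ref{split} improves both terms of that bound and
keeps its running time.

\paragraph*{Strict balance from average bounds.}
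In \cite{Steurer}, strict balance is reached by splitting smaller and smaller
subgraphs, whose splitting costs decay geometrically. No such decay is available
in a general graph. Instead, we set aside cheap sets of prescribed weights before
we know which errors they will have to correct, in the spirit of the absorption
method~\cite{RRS}. A theorem of M.~Hall on abelian groups~\cite{Hall} then matches
these sets to the errors.

Several tools are borrowed. Treating boundary cost as a vertex weight goes back to
\cite{KST,Steurer}. Uncrossing was used for min-max objectives in \cite{SvT,BFK},
and Lemma~\ref{refine} is a variant of the aggregation step in \cite{BFK}.
Finishing by greedy bin packing, and balancing the $p$-th powers of the edge
costs, are ideas from \cite{Steurer}.

\subsubsection*{Notation}

Throughout, $G=(V,E)$ is a finite simple graph of size $|G|=|V|+|E|$, with costs
$c\colon E\to\Rnn$. We put $c(uv)=0$ for non-edges. A \emph{measure} is a
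non-negative function $\mu$ on vertices, and $\mu(U)=\sum_{v\in U}\mu(v)$. For
$S\subseteq U\subseteq V$, let $\bnd_US$ be the cost of the edges between $S$ and
$U\setminus S$, and let $\bnd S=\bnd_VS$. Both $\bnd(S\cup S')$ and
$\bnd(S\setminus S')$ are at most $\bnd S+\bnd S'$. The \emph{degree} of $v$ is
$\tau(v)=\bnd\{v\}$, and $\Delta_c=\max_v\tau(v)$. We write $c\res U$ for the
restriction of $c$ to the edges inside $U$. Exponents satisfy $1/p+1/q=1$, and
$x\pm y$ stands for a number in $[x-y,x+y]$. All constants hidden by $O(\cdot)$
and $\Omega(\cdot)$ are absolute unless a subscript is shown.

\section{Min-Max Boundary Decomposition Problem}

We keep the terminology of \cite{Steurer}.

\begin{definition}[Strictly Balanced Colorings]
Given weights $w\colon V\to\Rnn$, a coloring $\chi\colon V\to[k]$ is
\emph{strictly balanced} if every color class has weight
$w(V)/k\pm(1-\frac1k)\mx w$. Classes may be empty.
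\end{definition}

\begin{definition}[Decomposition Costs]
With $\chi$ ranging over the strictly balanced $k$-colorings for $w$, put
\[
\dmax(G,c)=\sup_w\min_\chi\max_{i}\bnd\chi^{-1}(i),\qquad
\davg(G,c)=\sup_w\min_\chi\frac1k\sum_{i}\bnd\chi^{-1}(i).
\]
\end{definition}

The trivial relations are $\davg\le\dmax\le k\,\davg$. Our main theorem closes
this gap.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for every graph $G$, all edge costs
$c$ and all $k\ge2$,
\[
\max\bigl\{\davg(G,c),\,(1-\tfrac1k)\Delta_c\bigr\}\ \le\ \dmax(G,c)\ \le\
\Delta_c+C\cdot\davg(G,c).
\]
In particular, $\dmax=\Theta(\davg+\Delta_c)$.
\end{theorem}

The supremum over weights is essential. For one fixed weight function, the
corresponding statement fails by a factor $\Omega(k)$ (Example~\ref{ex:fixed}).

\begin{definition}[Splitting Sets, $p$-Splittability]
Let $w$ be a measure on $U\subseteq V$ and $0\le x\le w(U)$. A set $S\subseteq U$
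is \emph{$x$-splitting} if $w(S)=x\pm\mx w/2$. The \emph{$p$-splittability}
$\sigma_p$ is the least number such that for all $U,w,x$ some $x$-splitting set
has $\bnd_US\le\sigma_p\pn{c\res U}$.
\end{definition}

The main result of \cite[Theorem~4]{Steurer} is
\begin{equation}\label{old}
\dmax=O_p\bigl(\sigma_p\cdot(k^{-1/p}\pn c+\Delta_c)\bigr)\qquad(p>1),
\end{equation}
together with an algorithm. Splitting a single edge shows that $\sigma_p\ge1$
unless $c\equiv0$. So the next theorem implies \eqref{old}, and it includes the
algorithmic statement.

\begin{theorem}\label{split}
Let $1\le p\le\infty$, $k\ge2$ and $\lambda=\min\{q,\log_2k\}$. Then
\[
\dmax(G,c)\le\Delta_c+O\bigl(\lambda\,\sigma_p\,k^{-1/p}\pn c\bigr).
\]
Suppose further that splitting sets of cost at most $s\pn{c\res U}$ can be found
in time $t(|G[U]|)$ for all $U,w,x$, where $t(n)\ge n$ is linear. Then for any
weights, a strictly balanced $k$-coloring of maximum boundary cost
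$\Delta_c+O(\lambda sk^{-1/p}\pn c)$ can be found in time $O(t(|G|)\log k)$.
\end{theorem}

Sections \ref{sec:pieces}--\ref{sec:balance} prove the upper bound of
Theorem~\ref{main}, and Appendix~\ref{sec:lower} proves the lower bound.
Theorem~\ref{split} is proved in Section~\ref{sec:split}.

\paragraph*{Further Notation.}
Fix weights $w$, and write $W=\mx w$ and $a=w(V)/k$. We assume $W>0$, since
otherwise one color suffices. The \emph{spread} of $k$ disjoint sets is the
largest difference between two of their weights. A $k$-coloring of spread at most
$W$ is strictly balanced, because each class differs by at most $W$ from each of
the other $k-1$.

If $k\le400$ or $\davg=0$, then $\dmax\le k\,\davg$ gives the upper bound. So in
Sections \ref{sec:pieces}--\ref{sec:balance} we assume $k>400$, fix a positive
number $A\ge\davg$, and put $T=kA$. We use only the following property, which
follows by extending $\mu$ by zero and restricting the resulting coloring to $U$.
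\begin{itemize}
\item[(P)] For every $U\subseteq V$ and every measure $\mu$ on $U$, there is a
partition $U_1,\dots,U_k$ of $U$ with $\mu(U_i)=\mu(U)/k\pm(1-\frac1k)\mx\mu$ and
$\sum_i\bnd_UU_i\le T$.
\end{itemize}
A set is \emph{cheap} if its boundary cost is $O(A)$. The \emph{total boundary} of
a family of sets is the sum of their boundary costs.

\section{Pieces of small boundary cost}\label{sec:pieces}

In this section we bound the weights of the parts only from above. First we set
aside the vertices of largest degree. Let $m=\lfloor k/9\rfloor$. The set $H$ of
\emph{hubs} consists of $m$ vertices of largest degree, or of all vertices of
positive degree if there are fewer than $m$ of those.

\begin{proposition}\label{pieces}
Every $R\subseteq V\setminus H$ with $\bnd R=O(T)$ has a partition into $O(k)$
cheap sets of weight at most $\max\{W,a/200\}$.
\end{proposition}

We need three lemmas.

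\begin{lemma}\label{hubs}
We have $\bnd H\le3T$, and $\tau(v)\le54A$ for all $v\notin H$.
\end{lemma}
\begin{proof}
Put $\mu(u)=\sum_{h\in H}c(uh)/\tau(h)$, so that $\mu(V)=|H|\le k/9$. The set
$X=H\cup\{u:\mu(u)>1/8\}$ has at most $9|H|\le k$ elements. Apply (P) to $X$ with
unit weights. Every class has fewer than two vertices, so
$\sum_{v\in X}\bnd_X\{v\}\le T$.

Next apply (P) to $V$ with the measure that equals $\mu$ outside $X$ and zero on
$X$. Every class has measure at most $1/9+1/8<1/4$. Hence the edges from a hub $h$
to vertices of its own class outside $X$ cost at most $\tau(h)/4$. Every other
edge at $h$ ends in $X$ or leaves the class of $h$. Summing over $h$ gives
$\tau(H)\le\tau(H)/4+2T$, so $\bnd H\le\tau(H)\le3T$. A vertex outside $H$
therefore has degree at most $3T/m\le54A$.
\end{proof}

\begin{lemma}\label{small}
Let $R\subseteq V\setminus H$ with $\bnd R=O(T)$, and let $\mu$ be a measure with
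$\mu(R)\le200k$. Then $O(1)$ applications of {\rm(P)} yield a partition of $R$
into $O(k)$ sets of total boundary $O(T)$, each of which is a singleton or has
measure at most $1$.
\end{lemma}
\begin{proof}
At most $400k$ vertices have measure above $1/2$. Make them singletons. By
Lemma~\ref{hubs} their total boundary is $O(T)$. Applying (P) to the rest of $R$
gives classes of measure at most $401/2$. Merge these into at most $802$ groups of
at most $\lfloor k/401\rfloor$ classes each. A group has measure at most $k/2$, so
(P) divides it into sets of measure at most $1/2+1/2$. Each application of (P)
adds at most $T$ to the total boundary.
\end{proof}

The third lemma turns a bound on the total boundary into a bound for every part.

\begin{lemma}\label{refine}
Let $\cQ$ be a partition of $R\subseteq V\setminus H$ into $O(k)$ sets of total
boundary $O(T)$. Then $\cQ$ has a refinement into $O(k)$ cheap sets.
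\end{lemma}
\begin{proof}
Let $T_1=T+\sum_{Q\in\cQ}\bnd Q$ and $B=\max\{54A,2T_1/k\}=O(A)$. Call $S$
\emph{admissible} if it lies in a member of $\cQ$ and $\bnd S\le B$. Singletons of
$R$ are admissible. Choose a partition $\cP$ of $R$ into admissible sets with
minimum total boundary $\Sigma$ and, subject to this, with fewest parts. For
$v\in R$, let $\Psi(v)$ be the cost of the edges at $v$ that leave the part of
$v$. Then $\Psi(R)=\Sigma$ and $\mx\Psi\le B$.

\begin{claim}
Every admissible set $S$ satisfies $\Psi(S)\le2\,\bnd S$.
\end{claim}
\begin{pf}
For $P\in\cP$ put $\psi_P=\Psi(S\cap P)$ and $\gamma_P=\bnd_P(S\cap P)$. Then
\[
\bnd(P\setminus S)=\bnd P+\gamma_P-\psi_P,\qquad
\textstyle\sum_P\gamma_P\le\bnd S,\qquad\sum_P\psi_P=\Psi(S).
\]
Let $\cI=\{P:\gamma_P\le\psi_P\}$ and $S'=\bigcup_{P\in\cI}(S\cap P)$. Consider an
edge leaving $S'$. Either it leaves $S$, and then it is not counted by any
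$\gamma_P$ with $P\notin\cI$. Or it ends in $S\cap P$ for some $P\notin\cI$, and
then it is counted by $\psi_P$. Thus
\[
\textstyle\bnd S'\le\bnd S-\sum_{P\notin\cI}(\gamma_P-\psi_P)\le\bnd S.
\]
So $S'$ is admissible, and so is $P\setminus S$ for each $P\in\cI$. Replace each
$P\in\cI$ by $P\setminus S$ and add $S'$ as a new part. By minimality,
\[
\textstyle 0\le\bnd S'+\sum_{P\in\cI}(\gamma_P-\psi_P)
\le\bnd S+\sum_{P\in\cP}(\gamma_P-\psi_P)\le2\,\bnd S-\Psi(S).
\]
\end{pf}

Apply (P) to $R$ and $\Psi$, and intersect the classes with the members of $\cQ$.
The resulting cells have total boundary at most $T_1$, and each has $\Psi$-measure
at most $\Sigma/k+B$. At most $T_1/B\le k/2$ cells are not admissible. Applying
the claim to all the others gives
\[
\Sigma\le2T_1+\tfrac k2(\Sigma/k+B),\qquad\text{so}\qquad
\Sigma\le4T_1+kB\le3kB.
\]
Hence at most $6k$ parts of $\cP$ have boundary cost above $B/2$. Each member of
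$\cQ$ contains at most one other part, since two could be merged. So
$|\cP|\le6k+|\cQ|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pieces}]
Apply Lemma~\ref{small} with $\mu=w/\max\{W,a/200\}$, and then
Lemma~\ref{refine}.
\end{proof}

\section{Cheap sets of prescribed weight}\label{sec:extract}

Property (P) cuts a set only into equal shares. We now show that it yields shares
of any size. To get a set of weight $y$, we take a set of weight $ky$ and divide
it into $k$ equal parts. One of them inherits only a $1/k$ fraction of the
boundary, and this gives a contracting recursion.

\begin{lemma}\label{anyvalue}
\begin{enumerate}[a)]
\item For $U\subseteq V$ and $0\le x\le w(U)$, there is $S\subseteq U$ with
$w(S)=x\pm2W$ and $\bnd_US\le3T$.
\item For $R\subseteq V$ and $0\le y\le w(R)/k$, there are disjoint sets
$Y_1,\dots,Y_k\subseteq R$ with $w(Y_i)=y\pm2W$ and $\sum_i\bnd_RY_i\le4T$.
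\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be the least number such that a) holds for all $U$ and $x$ with $F$ in
place of $3T$. It exists because some prefix of any ordering of $U$ has weight
$x\pm2W$, and boundary costs take finitely many values.

\begin{claim}\label{clm:F}
Statement b) holds with $F+T$ in place of $4T$.
\end{claim}
\begin{pf}
Choose $R'\subseteq R$ with $w(R')=ky\pm2W$ and $\bnd_RR'\le F$, and apply (P) to
$R'$ and $w$. The classes have weight $y\pm(2W/k+W)$, and the sum of their
boundary costs in $R$ is at most $F+T$.
\end{pf}

It remains to prove $F\le3T$. Let $U$ and $x$ be given. We may assume $w(U)>0$
and, by passing to complements, $x\le w(U)/2$. List the classes that (P) gives for
$U$ and $w$. Take the first class at which the running weight exceeds $x$, and
replace it in the list by the $k$ subclasses that (P) gives for it. Each subclass
has weight at most
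\[
w(U)/k^2+(1-\tfrac1k)(1+\tfrac1k)W\le w(U)/k^2+W.
\]
Let $S_0$ be the union of the longest initial segment of the list of weight at
most $x$. Then $\bnd_US_0\le2T$, and $y=x-w(S_0)$ satisfies
$0\le y\le w(U)/k^2+W$.

If $y\le2W$, take $S=S_0$. Otherwise put $R=U\setminus S_0$. Then
\[
y\le2w(U)/k^2\le w(U)/(2k)\le w(R)/k.
\]
By Claim~\ref{clm:F}, some $Y\subseteq R$ has $w(Y)=y\pm2W$ and
$\bnd_RY\le(F+T)/k$. Take $S=S_0\cup Y$. In both cases $w(S)=x\pm2W$ and
$\bnd_US\le2T+(F+T)/k$. As $U$ and $x$ were arbitrary, $F\le2T+(F+T)/k$. This
gives $F\le3T$.
\end{proof}

\begin{corollary}\label{extract}
For $R\subseteq V$ and $0\le y\le w(R)/k$, there is $Y\subseteq R$ with
\[
w(Y)=y\pm2\max_{v\in R}w(v),\qquad\bnd Y\le8A+2\,\bnd R/k,\qquad
\bnd(R\setminus Y)\le\bnd R+8A.
\]
\end{corollary}
\begin{proof}
Apply Lemma~\ref{anyvalue}b) to the weights that equal $w$ on $R$ and zero
elsewhere. Fewer than $k/2$ of the sets have $\bnd_RY_i>8A$. Since
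$\sum_i(\bnd Y_i-\bnd_RY_i)\le\bnd R$, fewer than $k/2$ have
$\bnd Y_i-\bnd_RY_i>2\,\bnd R/k$. Any remaining set will do.
\end{proof}

\section{From weak to strict balance}\label{sec:balance}

Proposition~\ref{pieces} balances the weights up to a small multiple of $a$, and
Corollary~\ref{extract} lets a class of weight about $a$ give away any amount up
to about $a/k$. The main step is to bridge this factor $k$ while touching each
class only $O(1)$ times. We use the following theorem.

\begin{theorem}[M.~Hall \cite{Hall}]\label{hall}
Let $b_1,\dots,b_k$ be elements of an abelian group of order $k$, not necessarily
distinct, with sum zero. Then there are two enumerations
$\alpha_1,\dots,\alpha_k$ and $\beta_1,\dots,\beta_k$ of the group with
$\alpha_i-\beta_i=b_i$ for all $i$.
\end{theorem}

\begin{lemma}[Matching]\label{match}
Let $\eta>0$, and let $S_1,\dots,S_k$ be disjoint sets of spread at most
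$k\eta/2$. Let $X_j,Y_j,Z_j$, for $0\le j<k$, be $3k$ further disjoint sets with
\begin{equation}\label{stock}
w(X_j)=j\eta\pm2W,\qquad w(Y_j)=j\eta\pm2W,\qquad w(Z_j)=k\eta\pm2W.
\end{equation}
Then all $3k$ sets can be distributed among the $S_i$, at most four to each, so
that the spread becomes at most $2\eta+16W$.
\end{lemma}
\begin{proof}
Let $\bar s$ be the mean weight of the $S_i$, and put $e_i=\bar s-w(S_i)$ and
\[
b_i=\lfloor(e_1+\dots+e_i)/\eta\rfloor-\lfloor(e_1+\dots+e_{i-1})/\eta\rfloor.
\]
Then $\sum_ib_i=0$, $|b_i\eta-e_i|<\eta$ and $|b_i|\le k/2+1\le k$.
Theorem~\ref{hall}, applied modulo $k$, gives enumerations $\alpha,\beta$ of
$\{0,\dots,k-1\}$ and integers $\gamma_i$ with
\[
b_i=\alpha_i-\beta_i+k\gamma_i.
\]
Summing over $i$ shows $\sum_i\gamma_i=0$. Also $|k\gamma_i|<2k$, so
$\gamma_i\in\{-1,0,1\}$. Give $S_i$ the sets $X_{\alpha_i}$ and
$Y_{k-1-\beta_i}$, and $1+\gamma_i$ of the sets $Z_j$. This uses each set exactly
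once. Up to an error of $8W$, the new weight of $S_i$ is
\[
\bar s-e_i+\eta\,(\alpha_i+k-1-\beta_i+k+k\gamma_i)
=\bar s+(2k-1)\eta+(b_i\eta-e_i).\qedhere
\]
\end{proof}

We also need three elementary procedures, valid for every $k$. Their proofs are in
Appendix~\ref{sec:pack}.

\begin{lemma}[Packing]\label{pack}
Let $S_1,\dots,S_k$ be disjoint sets.
\begin{enumerate}[a)]
\item \textsc{Deal}. If the spread is at most $\rho$, then any $n$ further
disjoint sets of weight at most $\rho$ can be distributed among the $S_i$, at most
$\lceil n/k\rceil$ to each, so that the spread stays at most $\rho$.
\item \textsc{Pass}. Suppose the spread is at most $\rho$, and for every $i$ and
$y\in[0,2\rho]$ we can choose a subset of $S_i$ of weight $y\pm2W$. Then the
spread can be made at most $8W$ by letting each $S_i$ give away at most one chosen
subset and receive at most one.
\item \textsc{Fill}. Suppose $w(S_i)\le a$ for all $i$, and the rest of $V$ is
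partitioned into \emph{fillers} of weight at most $W$. Adding the fillers one by
one to a currently lightest $S_i$ gives a strictly balanced coloring. If initially
$w(S_i)\ge a-O(W)$ for all $i$, and all fillers weigh at least $W/8$, then each
$S_i$ receives $O(1)$ fillers.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
\setcounter{claim}{0}
Take $A=\davg$. We construct a strictly balanced coloring in which each class is
the union of a cheap set and at most one hub.

Suppose first that $a\le200W$. Start with the hubs in distinct classes, which
gives spread at most $W$. Cut $V\setminus H$ into $O(k)$ cheap sets of weight at
most $W$ by Proposition~\ref{pieces}, and \textsc{Deal} them. The spread stays at
most $W$, and we are done.

Now let $a>200W$. Put $\eta=a/(100k)$ and run the following procedure.

\medskip\noindent\textbf{Procedure} \textsc{Balance}
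\begin{enumerate}[(1.)]\itemsep=0pt
\item Start with $R=V\setminus H$. Remove from $R$ cheap fillers of weight in
$[W/8,W]$ until their total weight first reaches $19kW$.
\item Remove from $R$ cheap sets $X_j,Y_j,Z_j$ as in \eqref{stock}.
\item Cut $R$ as in Proposition~\ref{pieces}, and \textsc{Deal} the pieces to
initially empty sets $S_1,\dots,S_k$.
\item Distribute the sets from step (2.) by Lemma~\ref{match}.
\item If $\eta>W$, apply \textsc{Pass} with $\rho=18\eta$, choosing subsets by
Corollary~\ref{extract}.
\item Add the hubs to distinct sets $S_i$, and \textsc{Fill} with the fillers from
step (1.).
\end{enumerate}

\begin{claim}
Steps (1.) and (2.) can be carried out, and $\bnd R=O(T)$ throughout.
\end{claim}
\begin{pf}
The hubs weigh at most $kW$ in total, the fillers at most $20kW$, and the sets of
step (2.) at most $2k^2\eta+6kW$. The sum is $27kW+ka/50<ka/2$. So we always have
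$w(R)/k\ge a/2$, and Corollary~\ref{extract} applies to every $y\le a/2$. This
covers step (2.), as $k\eta=a/100$.

In step (1.), if $R$ has a vertex of weight at least $W/8$, use it as a filler.
Otherwise Corollary~\ref{extract} with $y=W/2$ gives a set of weight $W/2\pm W/4$.

Initially $\bnd R\le3T$. There are at most $160k+3k$ removals. By
Lemma~\ref{hubs} and Corollary~\ref{extract}, each increases $\bnd R$ by at most
$54A$. Hence $\bnd R=O(T)$, and every removed set is cheap.
\end{pf}

\begin{claim}
After step (5.) the sets $S_i$ are cheap and have spread at most $18W$.
\end{claim}
\begin{pf}
After step (3.) they are cheap and have spread at most $a/200=k\eta/2$. After step
(4.) they are still cheap and have spread at most $2\eta+16W$. This proves the
claim if $\eta\le W$.

Otherwise the spread is at most $\rho=18\eta$. The mean weight is at least
$a-21W$, so $w(S_i)\ge a-21W-18\eta\ge a/2$. Hence $2\rho=0.36\,a/k\le w(S_i)/k$.
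Corollary~\ref{extract} with $R=S_i$ therefore supplies the subsets needed by
\textsc{Pass}, and they are cheap. The new sets are cheap and have spread at most
$8W$.
\end{pf}

Once the hubs are added, the spread is at most $19W$. Only the fillers are
missing, so the mean weight lies in $[a-20W,a-19W]$. Thus every $S_i$ has weight
in $[a-39W,a]$. By Lemma~\ref{pack}c), the final coloring is strictly balanced and
each class receives $O(1)$ fillers. Every class therefore has boundary cost at
most $\Delta_c+O(A)$.
\end{proof}

\section{Graphs of small splittability}\label{sec:split}

Suppose that splitting sets of cost at most $s\pn{c\res U}$ are available, and put
$N=sk^{-1/p}\pn c$. In view of Theorem~\ref{main}, the first part of
Theorem~\ref{split} follows from the next lemma with $s=\sigma_p$. The lemma is
the recursive bisection bound of \cite{ST}, made strictly balanced. For running
times we may assume $k\le|V|$, since otherwise singleton classes solve the problem.

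\begin{lemma}\label{avg}
For all weights there is a strictly balanced $k$-coloring of average boundary cost
$O(\lambda N)$. With $t$ as in Theorem~\ref{split}, it can be found in time
$O(t(|G|)\log k)$.
\end{lemma}
\begin{proof}
We maintain an ordered partition of $V$ whose blocks are responsible for
consecutive intervals of colors. If block $U$ has the colors $i+1,\dots,j$, and
the earlier blocks have total weight $z$, we require $z=ia\pm W/2$ and
$z+w(U)=ja\pm W/2$. For $j>i+1$, put $h=\lfloor(i+j)/2\rfloor$ and give the colors
$i+1,\dots,h$ to an $(ha-z)$-splitting subset of $U$. Use $\emptyset$ if $ha-z<0$,
and $U$ if $ha-z>w(U)$. The requirement is preserved, so the final classes have
weight $a\pm W$.

By H\"older's inequality, $n$ disjoint sets satisfy
$\sum_i\pn{c\res{U_i}}\le n^{1/q}\pn c$. At depth $\ell$ we split at most $2^\ell<k$
blocks. As $1-2^{-1/q}\ge1/(2q)$, the cut edges cost at most
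\[
s\pn c\sum_{\ell\ge0,\;2^\ell<k}2^{\ell/q}\le2\lambda\,sk^{1/q}\pn c=2\lambda kN.
\]

To reach strict balance we use the bound $\bnd_U\{v\}\le3s\pn{c\res U}$ for
$v\in U$. To see it, let $e$ be a costliest edge at $v$ in $G[U]$. Splitting unit
weights on the two ends of $e$ gives $c_e\le s\pn{c\res U}$. Now halve the weights
$u\mapsto c(uv)$ on $U$. The side without $v$ has weight at least
$(\bnd_U\{v\}-c_e)/2$, and its weight is at most the cost of the cut. The bound
follows.

While a class $U$ weighs more than $a$, remove a filler from it. If $w(U)\le W$,
take all of $U$. Otherwise take a vertex of weight at least $W/2$ if there is one,
and a $\frac34W$-splitting set if there is none. In the last two cases the filler
has weight in $[W/2,W]$, so two removals per class suffice. By H\"older's
inequality they cut edges of cost at most $6kN$ in all. Finish with \textsc{Fill}.

There are $O(\log k)$ rounds of splitting disjoint sets, each taking time
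$O(t(|G|))$. With a heap, \textsc{Fill} takes time $O(k\log k)$.
\end{proof}

\begin{proof}[Proof of the algorithmic part of Theorem~\ref{split}]
If $k\le400$ or $N=0$, Lemma~\ref{avg} suffices. Otherwise choose $A\ge N$ with
$A=O(\lambda N)$ such that Lemma~\ref{avg} implements (P). We use a shorter
version of \textsc{Balance}, in which direct splitting replaces
Lemmas~\ref{refine}, \ref{anyvalue} and~\ref{match}.

Let $\rho=\max\{W,a/10\}$ and $\pi(v)=\sum_{e\ni v}c_e^p$. Apply Lemma~\ref{small}
to $V\setminus H$ and $\mu=w/\rho+k\pi/\pi(V)$, omitting the second summand if
$p=\infty$. Every member $Q$ of the resulting partition $\cQ$ has $w(Q)\le\rho$
and $\pn{c\res Q}\le k^{-1/p}\pn c$. So any subset of $Q$ can be split at cost at
most $A$.

While some part $P$ has $\bnd P>112A$, halve it with respect to the measure that
gives $v$ the cost of its edges leaving $P$. By Lemma~\ref{hubs}, both halves have
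boundary cost between $\bnd P/2-27A\ge29A$ and $\bnd P/2+28A\le\frac34\bnd P$. So
$O(\log k)$ rounds suffice. After $n$ splits, at least $n$ parts have boundary cost
at least $29A$, while the total boundary is at most $O(T)+2An$. Hence $n=O(k)$, and
we obtain $O(k)$ cheap pieces. If $\rho=W$, put the hubs in distinct classes and
\textsc{Deal} the pieces. This finishes the proof in that case.

Now let $W<\rho=a/10$. Call a set \emph{simple} if it is a disjoint union of $O(1)$
cheap sets, each inside a member of $\cQ$. For any $y\le w(S)$, a simple set $S$
can be divided into two simple sets of which the first is $y$-splitting: take
whole constituents in turn, and split one of them.

\textsc{Deal} the pieces to $k$ empty sets. We get simple sets of spread at most
$\rho$ and weight at least $a-W-\rho\ge2\rho$. So \textsc{Pass} applies and yields
simple sets $S_i$ of spread at most $8W$. Assign the hubs to distinct sets. Each
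$S_i$, together with its hub if it has one, now weighs $a\pm9W$. While this weight
exceeds $a$, remove a filler from $S_i$ as in Lemma~\ref{avg}. Here
$w(S_i)>a-W>W$, so the filler has weight in $[W/2,W]$. There are at most $18$
removals per set, and the fillers and the remaining sets are simple. Finally
\textsc{Fill}. Each class consists of at most one hub and $O(1)$ cheap sets.

The hubs are found by linear-time selection. The rest of the work consists of
$O(1)$ calls of Lemma~\ref{avg}, $O(\log k)$ rounds of splitting disjoint sets, and
sorting and heap operations on $O(k)$ numbers.
\end{proof}

\section{Splittability of grid graphs}

In a \emph{$d$-dimensional grid graph}, the vertices are points of $\mathbb Z^d$
and every edge joins two points at distance one. For $p=d/(d-1)$, Steurer
\cite[Section~6]{Steurer} proved $\sigma_p=O_d(\log^{1/d}(\phi+1))$, where $\phi$
is the ratio of the largest to the smallest edge cost. He expected that the
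logarithm could be dropped.

\begin{theorem}\label{grid}
Let $d\ge2$ and $p=d/(d-1)$. Every $d$-dimensional grid graph with arbitrary edge
costs has $\sigma_p\le47$. Consequently
$\dmax\le\Delta_c+O(\min\{d,\log k\}\,k^{-1/p}\pn c)$.
\end{theorem}

The proof combines two known devices: the enlargement of a smallest heavy cube,
familiar from geometric separators \cite{MTTV,SW}, and the shifted tilings used
in~\cite{Steurer}.

\begin{proof}
We show by induction on $|U|$ that $G[U]$ has splitting sets of cost at most $47L$,
where $L=\pn{c\res U}$. If $L=0$, a suitable prefix of any ordering of $U$ works.
Otherwise call $Q\subseteq\mathbb Z^d$ \emph{heavy} if
$\pn{c\res{U\cap Q}}^p>L^p/2$.

\begin{claim}
The set $U$ can be partitioned into sets that are not heavy by cutting edges of
cost at most $13.5L$.
\end{claim}
\begin{pf}
A cube of side $\ell$ is a translate of $\{1,\dots,\ell\}^d$. Let $Q_0$ be a heavy
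cube of smallest side $\ell$. Then $\ell\ge2$. Let $Q_j$ be the concentric cube of
side $\ell+2j$. At most $d(3\ell)^d$ edges of $G[U]$ lie in $Q_\ell$. By H\"older's
inequality their total cost $M$ is at most $3\ell d^{1/d}L\le4.5\,\ell L$.

For $0\le j<\ell$, the sets of edges of $G[U]$ leaving $Q_j$ are disjoint and lie
in $Q_\ell$. Choose $j$ for which they cost at most $4.5L$. Next consider the
$\ell-1$ translates, by multiples of $(1,\dots,1)$, of the standard tiling by cubes
of side $\ell-1$. Each edge is cut by exactly one of them. So one of them cuts
edges of cost at most $M/(\ell-1)\le9L$ inside $U\cap Q_j$.

The parts are $U\setminus Q_j$ and the intersections of $U\cap Q_j$ with the tiles.
The first is not heavy because $Q_0$ is. The others are not heavy by the choice of
$\ell$.
\end{pf}

Given weights and a value $x$, list these parts, and let $P$ be the first at which
the running weight reaches $x$. Take all earlier parts together with a splitting
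set of $P$ for the remaining value. Since $P$ is not heavy, $P\ne U$. By induction,
and as $p\le2$, the cost is at most $13.5L+47\cdot2^{-1/2}L\le47L$. The bound on
$\dmax$ follows from Theorem~\ref{split} with $q=d$.
\end{proof}

\section{Conclusion}

For worst possible weights, the min-max boundary cost of any graph is determined,
up to a constant factor, by its min-average boundary cost and its maximum degree.
Any bound on the total cost of strictly balanced $k$-partitions that holds for all
weights thus yields a bound for each single part.

The constant $C$ from our proof is large, and we have not tried to optimize it. We
claim a running time only in the setting of Theorem~\ref{split}, and we have not
shown that the factor $\lambda$ there is necessary. A natural next question is
whether Theorem~\ref{main} has an analogue in which several weight functions are
all balanced up to a multiple of their largest values.

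\appendix
\section{Further proofs}

\subsection{Three packing procedures}\label{sec:pack}

\begin{proof}[Proof of Lemma~\ref{pack}]
a) Pad with empty sets and hand out the sets in batches of $k$. In each round,
order the current weights as $x_1\le\dots\le x_k$ and the weights in the batch as
$y_1\ge\dots\ge y_k$, and pair them up. For $i<j$, the difference
$(x_j+y_j)-(x_i+y_i)=(x_j-x_i)-(y_i-y_j)$ lies in $[-\rho,\rho]$.

b) Let $f_i$ be $w(S_i)$ minus the mean weight, so that $|f_i|\le\rho$ and
$\sum_if_i=0$. Reorder the sets so that all partial sums $y_i=f_1+\dots+f_i$ lie in
$[0,2\rho]$. This is the one-dimensional Steinitz lemma, and it can be done
greedily. If the current sum is at least $\rho$, append a non-positive term.
Otherwise append a non-negative term if one is left, and any term if none is. In
the last case the sum stays non-negative, because the remaining terms are negative
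and bring it to zero.

For each $i<k$, move a chosen subset of the original $S_i$ of weight $y_i\pm2W$ to
$S_{i+1}$. With $y_0=y_k=0$, the new deviation of $S_i$ from the mean is
$f_i-y_i+y_{i-1}\pm4W=\pm4W$.

c) Consider a heaviest class at the end. If it received a filler, then it was
lightest just before its last one, so the final spread is at most $W$. If it did
not, then it weighs at most $a$, so all classes weigh exactly $a$. For the second
statement, a class receives a filler only while its weight is at most $a$.
\end{proof}

\subsection{Lower bound and examples}\label{sec:lower}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Only $\dmax\ge(1-\frac1k)\Delta_c$ needs proof. Let $\tau(v)=\Delta_c$. Put
$w(v)=\Delta_c$ and $w(u)=c(uv)$ for $u\ne v$. Then $\mx w=\Delta_c$ and
$w(V)=2\Delta_c$. In a strictly balanced coloring, the class of $v$ weighs at most
$2\Delta_c/k+(1-\frac1k)\Delta_c=\Delta_c+\Delta_c/k$. So the edges from $v$ into
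its own class cost at most $\Delta_c/k$, and all other edges at $v$ leave the
class.
\end{proof}

\begin{example}[Splittability bounds can be far from tight]\label{ex:gap}
For large even $k$, let $G$ be the disjoint union of a cubic expander on $k$
vertices and a path with $k^2$ edges, with unit costs. Bisecting the expander cuts
$\Omega(k)$ edges, so $\sigma_p=\Omega(k^{1/q})$. Since $\pn c\ge k^{2/p}$, the
right-hand side of \eqref{old} is $\Omega(k)$ for every $p$.

Deleting the $3k/2$ expander edges leaves a graph with $\sigma_\infty\le1$. By
Lemma~\ref{avg}, that graph has $\davg=O(1)$, and the deleted edges add at most
$3$ to the average. Theorem~\ref{main} therefore gives $\dmax(G,c)=O(1)$.
\end{example}

\begin{example}[Fixed weights]\label{ex:fixed}
Let $k\ge3$. Take $k-2$ cliques of size $k$ and one of size $2k$, pairwise
disjoint, with unit costs and unit weights. Strict balance forces every class to
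have exactly $k$ vertices. Halving the large clique gives average boundary cost
$2k$, and $\Delta_c<2k$.

However, at most $k-2$ classes can contain more than two thirds of a small clique.
In any other class, every vertex has at least $k/3$ neighbors outside the class.
So every strictly balanced coloring has maximum boundary cost at least $k^2/3$.
\end{example}

\end{document}
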